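# A short proof of optimal growth and free boundary regularity for a parabolic cooperative system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aleksanyan, Fotouhi, Shahgholian and Weiss proved two theorems on the system $\Delta u-\partial_tu=|u|^{q-1}u$, $0\le q<1$: optimal growth at the free boundary, and regularity of the free boundary near regular points. We give short, self-contained proofs of both. Growth follows from one differential inequality. Regularity follows from the maximum principle and one linearization. The free boundary is shown to be $C^{1,\beta}$ in space and $C^{0,(1+\beta)/2}$ in time for every $\beta<1$, which is stronger than the original statement.

## 1. Introduction

### Setting

Let $n\ge2$, $m\ge1$ and $0\le q<1$. Put $H=\Delta-\partial_t$, and $f(z)=|z|^{q-1}z$ for $z\in\mathbb R^m$, with $f(0)=0$. A *solution* is a locally bounded $\mathbb R^m$-valued function satisfying
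$$Hu=f(u)$$
in distributions. (Weak solutions are locally bounded by the usual bootstrap, since $|f(z)|\le1+|z|$.) The free boundary is $\Gamma=\partial\{|u|>0\}$.

Write $X=(x,t)=(x',x_n,t)$, $|X|=(|x|^2+|t|)^{1/2}$, and
$$Q_r=B_r\times(-r^2,r^2),\qquad Q_r^-=B_r\times(-r^2,0],\qquad D_r=Q_r^-\cap\{x_n>0\}.$$
Also, $Q_r^-(X)=X+Q_r^-$, and $Q_r'$ is the analogue of $Q_r$ in the variables $(x',t)$. Set
$$\kappa=\frac2{1-q}\ge2,\qquad \alpha=(\kappa(\kappa-1))^{-\kappa/2},$$
so that $q\kappa=\kappa-2$. The rescalings $u_{r,X_0}(x,t)=r^{-\kappa}u(x_0+rx,t_0+r^2t)$ are again solutions. The *half-space solutions* are
$$h_p(x)=\alpha\,(x\cdot\nu)_+^\kappa\,\omega,\qquad p=(\nu,\omega)\in S^{n-1}\times S^{m-1}.$$
We write $h=h_{p_*}$, where $p_*=(e_n,\omega_*)$ and $\omega_*=(1,0,\dots,0)$.

Let $\ell$ be the largest integer strictly less than $\kappa$. A point $X_0\in\Gamma$ belongs to $\Gamma^\kappa$ if
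$$u(X)=o(|X-X_0|^\ell)\quad\text{as }X\to X_0,\ t\le t_0. \tag{1}$$
In [1] this is written as $\partial_t^i\partial_x^\mu u(X_0)=0$ for $2i+|\mu|<\kappa$. Solutions need not have classical derivatives of high order, so these derivatives are the coefficients of the pointwise Taylor polynomial. This is how the condition is used in [1, §3].

A point $X_0\in\Gamma^\kappa$ is *regular* if, for some sequence $r_j\to0$, the rescalings $u_{r_j,X_0}$ converge to a half-space solution locally uniformly in $\{t\le0\}$. By Theorem 1 and interior estimates, convergence in distributions would give the same notion.

### Results

**Theorem 1 (optimal growth).** *Let $u$ be a solution in $Q_1$ with $0\in\Gamma^\kappa$, and let $M=\sup_{Q_{3/4}^-}|u|$. Then*
$$\sup_{Q_r^-}|u|\le C(n,m,q,M)\,r^\kappa\qquad\text{for }0<r\le\tfrac12 .$$

**Theorem 2 (free boundary regularity).** *Let $u$ be a solution in $Q_1$, let $X_0\in Q_1$ be a regular point, and let $0<\beta<1$. After a rotation in $x$, there is a full space-time neighbourhood of $X_0$ in which*
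$$\{|u|>0\}=\{x_n>g(x',t)\},\qquad \Gamma=\{x_n=g(x',t)\}.$$
*Here $g$ is uniformly $C^{1,\beta}$ in $x'$ and $C^{0,(1+\beta)/2}$ in $t$. Every point of $\Gamma$ in this neighbourhood is regular and has a unique blow-up.*

Theorem 2 is deduced from the following uniform statement.

**Theorem 3.** *For $0<\beta<1$ there are $\varepsilon_0,C>0$, depending only on $n,m,q,\beta$, with the following property. Let $u$ be a solution with $|u-h|\le\varepsilon$ in $Q_1$, where $0<\varepsilon\le\varepsilon_0$. Then $\{|u|>0\}=\{x_n>g(x',t)\}$ in $Q_{1/32}$, for a function $g$ on $Q'_{1/32}$ with $|g|+|\nabla'g|\le C\varepsilon$ and*
$$\begin{aligned}
|g(y',s)-g(x',t)-\nabla'g(x',t)\cdot(y'-x')|&\le C\varepsilon d^{1+\beta},\\
|\nabla'g(y',s)-\nabla'g(x',t)|&\le C\varepsilon d^{\beta},
\end{aligned}\tag{2}$$
*where $d=(|y'-x'|^2+|s-t|)^{1/2}$.*

### Previous work

Theorems 1 and 2 are the main results of Aleksanyan, Fotouhi, Shahgholian and Weiss [1, Theorems 3.3 and 6.5]. There the free boundary is $C^{1,\beta}$ in space for some $\beta>0$, and $C^{0,1/2}$ in time. I know of no other proof for the parabolic system.

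The growth proof in [1] treats integer and non-integer $\kappa$ separately. It uses the monotonicity formulas of Weiss and Almgren, a pointwise Schauder iteration, and several blow-up arguments. The regularity proof shows in turn that half-space solutions are isolated, that they are characterized by their energy, that the regular set is open, and that $\partial_tu$ decays at a Hölder rate. It then applies, on time slices, the elliptic epiperimetric inequalities of Andersson, Shahgholian, Uraltseva and Weiss [2] ($q=0$) and of Fotouhi, Shahgholian and Weiss [3] ($q>0$).

For the elliptic system, De Silva, Jeon and Shahgholian [4] extended the epiperimetric approach to almost minimizers, and Fotouhi and Koch [5] proved higher regularity of the regular free boundary. Du, Tang and Wang [6] recently proved $W^{2,\infty}$ regularity of elliptic solutions for $q=0$.

### What is new

The main contribution is the proofs. They also give the better exponents in Theorem 2 and the uniform Theorem 3.

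* Theorem 1 is proved for all $\kappa$ at once, by differentiating one indefinite quadratic form.
* Theorem 3 rests on the fact that $|u-h_p|$ is subcaloric. This gives uniform compactness of $(u-h_p)/\varepsilon$ across the free boundary. The resulting iteration is not centred at a free boundary point known in advance: it finds one on each vertical line. Openness of the regular set and uniqueness of blow-ups are therefore consequences rather than prerequisites.

We use no Weiss or Almgren formula, no epiperimetric inequality, no classification of self-similar solutions, and no decay estimate for $\partial_tu$. No result on free boundaries is quoted. We use only the following textbook facts (see [13] for the first two).

* The weak maximum principle and Duhamel's formula.
* Interior estimates. If $w$ and $Hw$ are bounded in $Q_1^-$ and $r<1$, then $w\in W^{2,1}_2(Q_r^-)$, and $w,\nabla w$ have Hölder norms in $Q_r^-$ at most $C(\sup|w|+\sup|Hw|)$. Solutions of smooth semilinear heat equations are smooth. In particular, $u$ is smooth where $u\ne0$.
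* The Hermite decomposition. Let $d\mu=(4\pi)^{-n/2}e^{-|y|^2/4}dy$. Then $L^2(\mu)$ is the orthogonal sum of finite-dimensional spaces of polynomials on which $\mathcal A=y\cdot\nabla-2\Delta$ has the eigenvalues $0,1,2,\dots$.

Several ideas are borrowed. Splitting into Hermite modes in similarity variables is standard in blow-up theory; see Filippas and Kohn [7]. Projections onto polynomials of the critical degree are used for optimal regularity in [8] and [6]. Improvement of flatness by linearization goes back to De Giorgi; for free boundaries see De Silva [9], Andersson [10], and Savin and Yu [11]. Lemma 4(b) is Caffarelli's nondegeneracy argument [12]. The linearized equations of Section 5 also appear in [1, §4].

## 2. Two comparison facts

For $N\ge2$ and $t<0$, direct computation gives
$$H|X|^N=N(n+\tfrac12)|X|^{N-2}+N(N-2)|x|^2|X|^{N-4}\le N(n+N)|X|^{N-2}. \tag{3}$$
For vector-valued $w\in W^{2,1}_{2,\rm loc}$, convexity gives $H\sqrt{|w|^2+\delta}\ge w\cdot Hw/\sqrt{|w|^2+\delta}$. Letting $\delta\to0$ yields Kato's inequality
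$$H|w|\ge\chi_{\{w\ne0\}}\frac{w}{|w|}\cdot Hw\quad\text{in distributions.} \tag{4}$$

**Lemma 4.** *Let $u$ and $\tilde u$ be solutions.*

*(a) The function $|u-\tilde u|$ is subcaloric.*

*(b) There is $c_0=c_0(n,q)>0$ such that, if $|u|\le c_0r^\kappa$ on the closure of $Q_r^-(X_0)$, then $u(X_0)=0$.*

*Proof.* (a) By Cauchy–Schwarz,
$$(f(z)-f(\tilde z))\cdot(z-\tilde z)\ge(|f(z)|-|f(\tilde z)|)(|z|-|\tilde z|)\ge0.$$
Now apply (4) to $u-\tilde u$.

(b) Take $X_0=0$ and $\psi=c_0|X|^\kappa$, where $c_0^{1-q}\kappa(n+\kappa)=1$. By (3) and (4), $H(|u|-\psi)\ge|u|^q-\psi^q\ge0$ on the set $\{|u|>\psi\}$. On the parabolic boundary of $Q_r^-$ we have $|u|\le\psi$. The maximum principle gives $|u|\le\psi$ in $Q_r^-$, and $\psi(0)=0$. ∎

## 3. Proof of Theorem 1

In this section, constants depend only on $n,m,q,M$ unless stated otherwise.

**Similarity variables.** Fix $\eta\in C_c^\infty(B_{1/2})$ with $0\le\eta\le1$ and $\eta=1$ on $B_{1/4}$, and let $U=\eta u$. In $\mathbb R^n\times(-\frac14,0)$ we have
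$$HU=f(U)+F,\qquad F=\eta f(u)-f(\eta u)+2\nabla\eta\cdot\nabla u+u\Delta\eta .$$
The error $F$ is bounded and vanishes for $|x|<\frac14$. Hence $|F|\le C|x|^{2\kappa}$.

For $s\ge1$ put $r=e^{-s}$ and $v(y,s)=r^{-\kappa}U(ry,-r^2)$. Then
$$\partial_sv=(\kappa-\mathcal A)v-2f(v)+\tilde F,\qquad|\tilde F|\le Cr^{\kappa+2}|y|^{2\kappa}.$$
Let $\|\cdot\|$ be the norm of $L^2(\mu;\mathbb R^m)$. Since $|v|\le Mr^{-\kappa}$, we have $\|\tilde F\|\,\|v\|\le C$.

Split $v=v_<+v_=+v_>$ according to whether the eigenvalue of $\mathcal A$ is less than, equal to, or greater than $\kappa$. (If $\kappa\notin\mathbb N$, then $v_==0$.) Let $\lambda=\kappa-\ell>0$, and let $\lambda'>0$ be the distance from $\kappa$ to the next larger integer. Define
$$E(s)=\|v_<\|^2-\|v_=\|^2-\|v_>\|^2 .$$
Since $U\in W^{2,1}_2$ has compact support in $x$, the function $E$ is locally absolutely continuous, and $\frac12E'=\langle\partial_sv,\,2v_<-v\rangle$. Note that $\|2v_<-v\|=\|v\|$.

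Considering the cases $|v|\ge4|v_<|$ and $|v|<4|v_<|$, we find pointwise
$$-2f(v)\cdot(2v_<-v)\ge2|v|^{1+q}-4|v|^q|v_<|\ge|v|^{1+q}-16|v_<|^{1+q}.$$
Using $|v|^{1+q}\ge|v|-1$ and Hölder's inequality, we obtain
$$\tfrac12E'\ge\lambda\|v_<\|^2-16\|v_<\|^{1+q}+\lambda'\|v_>\|^2+\int|v|\,d\mu-C. \tag{5}$$

**$E$ is bounded above.** The function $e^{-\lambda s}v=r^{-\ell}U(ry,-r^2)$ tends to zero pointwise as $s\to\infty$, by (1). It is also dominated by a multiple of $(1+|y|)^\ell$, the multiple depending on $u$. Therefore
$$E\le\|v\|^2=o(e^{2\lambda s}). \tag{6}$$

We have $\|v_<\|^2\ge E$ and $\frac{1+q}2=1-\frac1\kappa$, and the function $\tau\mapsto\lambda\tau-16\tau^{1-1/\kappa}$ is increasing for large $\tau$. So (5) gives a constant $K>0$ such that
$$E'\ge2\lambda\,(E-KE^{1-1/\kappa})\qquad\text{whenever }E>K^\kappa .$$
In terms of $J=E^{1/\kappa}-K$, this reads $J'\ge\frac{2\lambda}\kappa J$. If $E(s_0)>K^\kappa$ for some $s_0$, then $J$ stays positive and $E(s)\ge J(s_0)^\kappa e^{2\lambda(s-s_0)}$ for all $s\ge s_0$. This contradicts (6). Hence $E\le K^\kappa$.

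**$E$ is bounded below.** All norms on a finite-dimensional space are equivalent, so
$$\|v_=\|\le C\int|v_=|\,d\mu\le C\Big(\int|v|\,d\mu+\|v_<\|+\|v_>\|\Big).$$
Since $1+q<2$, the right side of (5) is at least $\|v_<\|+\|v_>\|+\int|v|\,d\mu-C$. Thus, for some $c>0$,
$$E'\ge c\|v\|-C\ge c|E|^{1/2}-C. \tag{7}$$
So $E$ increases whenever it is below $-(C/c)^2$. As $|E(1)|\le C$, we conclude that $|E|\le C$ on $[1,\infty)$.

**Conclusion.** Integrating (7) gives $\int_j^{j+1}\|v\|\,ds\le C$ for each integer $j\ge1$. Choose $s_j\in[j,j+1]$ with $\|v(\cdot,s_j)\|\le C$. Put $r_j=e^{-s_j}$ and $U_j(x,t)=r_j^{-\kappa}U(r_jx,r_j^2t)$. Then $U_j(\cdot,-1)=v(\cdot,s_j)$, and $H|U_j|\ge-C|x|^{2\kappa}$ by (4).

Let $G$ be the heat kernel. For $(x,t)\in Q_{1/2}^-$ we have $G(x-y,t+1)\le Ce^{|y|/4}e^{-|y|^2/4}$. Duhamel's formula and Cauchy–Schwarz therefore give
$$|U_j(x,t)|\le C\int e^{|y|/4}|v(y,s_j)|\,d\mu+C\int_{-1}^t\!\int G(x-y,t-\tau)|y|^{2\kappa}\,dy\,d\tau\le C .$$
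That is, $|u|\le Cr_j^\kappa$ in $Q^-_{r_j/2}$. Since $e^{-j-1}\le r_j\le e^{-j}$, the theorem follows. ∎

## 4. The linearized equation

For $\gamma\ge1$ let $L_\gamma=H-\gamma(\gamma-1)x_n^{-2}$.

**Lemma 5.** *Let $w$ be a scalar function with $L_\gamma w=0$ and $|w|\le x_n$ in $D_{1/2}$. Then there are $a\in\mathbb R$ and $b\in\mathbb R^{n-1}$ such that, with $C=C(n,\gamma)$,*
$$|a|+|b|\le C,\qquad|w-x_n^\gamma(a+b\cdot x')|\le C|X|^{\gamma+2}\quad\text{in }D_{1/4}.$$

*Proof.* Put $\phi=w/x_n^\gamma$. It suffices to prove
$$|\phi|+|\nabla'\phi|+|D_{x'}^2\phi|+|\partial_t\phi|+|\partial_n\phi|/x_n\le C\quad\text{in }D_{1/4}. \tag{8}$$
Indeed, (8) gives $|\phi(X)-\phi(0,\delta,0)-\nabla'\phi(0,\delta,0)\cdot x'|\le C|X|^2$ for $0<\delta<x_n$. We then let $\delta\to0$ along a sequence for which the coefficients converge.

If $\gamma=1$, the odd reflection of $w$ is caloric in $Q_{1/2}^-$. Then $\phi=\int_0^1\partial_nw(x',\theta x_n,t)\,d\theta$ is smooth and even in $x_n$, and (8) follows from interior estimates. From now on let $\gamma>1$.

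*Claim. If $0<r<R\le\frac12$, every bounded solution of $L_\gamma w=0$ in $D_R$ satisfies*
$$|w|+x_n|\nabla w|\le C(n,\gamma,r,R)\,x_n^\gamma\,\sup_{D_R}|w|\quad\text{in }D_r .$$

By (3),
$$L_\gamma|X|^{\gamma+1}\le|X|^{\gamma-1}\big(C-\gamma(\gamma-1)|X|^2/x_n^2\big)\le C'x_n^{\gamma-1},$$
because the bracket is negative unless $|X|$ is at most a fixed multiple of $x_n$. Also
$$L_\gamma x_n^\gamma=L_\gamma x_n^{1-\gamma}=0,\qquad L_\gamma x_n^{\gamma+1}=2\gamma x_n^{\gamma-1}.$$
Hence $\Phi=|X|^{\gamma+1}+C'(x_n^\gamma-x_n^{\gamma+1})$ satisfies $L_\gamma\Phi\le0$ and $\Phi\ge|X|^{\gamma+1}$ in $D_1$.

Normalize $\sup|w|=1$ and put $\sigma=(R-r)/2$. The bound on $|w|$ is trivial at points with $x_n\ge\sigma$. Given any other point of $D_r$, translate in $(x',t)$ so that it becomes $(0,x_n,0)$. For every $\delta>0$, the maximum principle gives
$$\pm w\le\sigma^{-\gamma-1}\Phi+\delta x_n^{1-\gamma}\quad\text{in }D_\sigma ,$$
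since the last term exceeds $1$ near $\{x_n=0\}$ and the first is at least $1$ on the rest of the parabolic boundary. Letting $\delta\to0$ gives $|w(0,x_n,0)|\le Cx_n^\gamma$. The gradient bound follows from this bound, used with a larger $r$, and interior estimates in backward cylinders of radius comparable to $x_n$. This proves the Claim.

We now apply the Claim a few times, on radii decreasing from $\frac12$ to $\frac14$. Applied to $w$, it shows that $\nabla w$ is bounded. So for $i<n$ the derivative $\partial_iw$ is a bounded solution, and the Claim applies to it. In the same way it then applies to $\partial_i\partial_jw$ for $i,j<n$. Thus
$$|w|+|\nabla'w|+|D^2_{x'}w|\le Cx_n^\gamma .$$

For the remaining two terms of (8), use the Darboux factorization. The operators $T_\pm=\partial_n\pm\gamma/x_n$ satisfy
$$T_+T_-=\partial_n^2-\gamma(\gamma-1)x_n^{-2},\qquad T_-T_+=\partial_n^2-\gamma(\gamma+1)x_n^{-2}.$$
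Hence the bounded function $\tilde w=T_-w=x_n^\gamma\partial_n\phi$ solves $L_{\gamma+1}\tilde w=0$. The Claim, with $\gamma+1$ in place of $\gamma$, gives $|\tilde w|+x_n|\nabla\tilde w|\le Cx_n^{\gamma+1}$. Therefore $|\partial_n\phi|\le Cx_n$ and
$$|\partial_tw|=|\Delta_{x'}w+T_+\tilde w|\le Cx_n^\gamma .$$
This proves (8). ∎

## 5. Improvement of flatness

**Lemma 6.** *Let $0<\beta<1$. There are $\rho\in(0,\frac18)$ and $\varepsilon_1,C_1>0$, depending only on $n,m,q,\beta$, with the following property. Let $u$ be a solution with*
$$|u-h_p|\le\varepsilon\ \text{ in }Q_1^-,\qquad 0<\varepsilon\le\varepsilon_1,\qquad p=(\nu,\omega),$$
*and let $\xi$ be a unit vector with $\xi\cdot\nu\ge\frac12$. Then there are $p'$ and $\tau\in\mathbb R$ with $|p'-p|+|\tau|\le C_1\varepsilon$ and*
$$|u(x+\tau\xi,t)-h_{p'}(x)|\le\varepsilon\rho^{\kappa+\beta}\quad\text{in }Q_\rho^- .$$

*Proof.* By orthogonal changes of coordinates in $\mathbb R^n$ and $\mathbb R^m$, assume $p=p_*$. Take any sequence $u_k,\xi_k,\varepsilon_k$ satisfying the hypotheses, with $\varepsilon_k\to0$. It suffices to prove the conclusion along a subsequence, with $\rho$ and $C_1$ independent of the sequence. Put $w_k=(u_k-h)/\varepsilon_k$, so that $|w_k|\le1$.

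**Step 1: a bound near the hyperplane.** Let $\delta_k=(\varepsilon_k/c_0)^{1/\kappa}\to0$. In $\{x_n\le0\}$ we have $|u_k|\le c_0\delta_k^\kappa$. By Lemma 4(b), for large $k$, both $u_k$ and $w_k$ vanish in $Q_{3/4}^-\cap\{x_n\le-\delta_k\}$. We claim that
$$|w_k|\le64(n+1)(x_n+\delta_k)_+\quad\text{in }Q_{1/2}^- . \tag{9}$$
Only points with $0<x_n+\delta_k<\frac18$ need an argument. Given such a point, move the origin to its projection onto $\{x_n=-\delta_k\}$. In the new coordinates, $|w_k|$ is subcaloric in $D_{1/8}$ by Lemma 4(a), is at most $1$, and vanishes on $\{x_n=0\}$. The function
$$64\big(|X|^2+(n+1)(x_n-x_n^2)\big)$$
is supercaloric and dominates $|w_k|$ on the parabolic boundary of $D_{1/8}$, hence in $D_{1/8}$. Evaluating at $x'=0$, $t=0$ gives (9).

**Step 2: the limit.** For fixed $\sigma>0$, the map $f$ is smooth near the values that $h$ takes on $\{x_n\ge\sigma\}$. So on this set $Hw_k=Df(h)w_k+O(\varepsilon_k)$, where
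$$Df(h)=\kappa(\kappa-1)\,x_n^{-2}\operatorname{diag}(q,1,\dots,1).$$
By interior estimates, a subsequence of $w_k$ converges uniformly on $Q_{1/2}^-\cap\{x_n\ge\sigma\}$ for every $\sigma>0$. By (9), it converges uniformly on all of $Q_{1/2}^-$, and the limit satisfies $|w|\le64(n+1)(x_n)_+$.

Since $q\kappa=\kappa-2$, the components of $w$ solve
$$L_{\kappa-1}w^1=0,\qquad L_\kappa w^j=0\quad(j\ge2)\qquad\text{in }D_{1/2}.$$
Apply Lemma 5 to each component. For $j\ge2$, absorb the term $x_n^\kappa\,b\cdot x'$ into the error. We get
$$|w-W|\le C_*|X|^{\kappa+1}\ \text{ in }Q_{1/4}^-,\qquad W=(x_n)_+^{\kappa-1}(a+b\cdot x')\,\omega_*+(x_n)_+^\kappa\,\zeta .$$
Here $\zeta\perp\omega_*$, $|a|+|b|+|\zeta|\le C_*$, and $C_*$ depends only on $n,m,q$.

**Step 3: absorbing $W$ by moving the half-space solution.** Let $\nu_k$ and $\omega_k$ be the unit vectors in the directions of
$$e_n+\frac{\varepsilon_k}{\alpha\kappa}(b,0)\qquad\text{and}\qquad\omega_*+\frac{\varepsilon_k}\alpha\zeta .$$
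Put $p_k=(\nu_k,\omega_k)$ and $\tau_k=-\varepsilon_ka/(\alpha\kappa\,\xi_k\cdot\nu_k)$. For large $k$ we have $\xi_k\cdot\nu_k\ge\frac14$, so $|p_k-p_*|+|\tau_k|\le C_1\varepsilon_k$ with $C_1=C_1(n,m,q)$. Moreover,
$$(x-\tau_k\xi_k)\cdot\nu_k=x_n+\frac{\varepsilon_k}{\alpha\kappa}(a+b\cdot x')+O(\varepsilon_k^2).$$
Since $s\mapsto s_+^\kappa$ is $C^1$, it follows that $h_{p_k}(x-\tau_k\xi_k)=h+\varepsilon_kW+o(\varepsilon_k)$ uniformly in $B_1$. Therefore
$$|u_k(x,t)-h_{p_k}(x-\tau_k\xi_k)|\le\varepsilon_k\big(C_*|X|^{\kappa+1}+o(1)\big)\quad\text{in }Q_{1/4}^- .$$
Fix $\rho<\frac18$ with $C_*(2\rho)^{\kappa+1}<\rho^{\kappa+\beta}$. For large $k$ we have $|X|\le2\rho$ on $Q_\rho^-(\tau_k\xi_k,0)$, and the conclusion follows. ∎

## 6. Regularity of the free boundary

### Proof of Theorem 3

Constants depend only on $n,m,q,\beta$, and $\varepsilon_0$ is taken small in terms of them.

**Step 1: one point on each vertical line.** Fix $(x',t)\in Q'_{1/32}$. Put $r_k=\rho^k/2$, $\bar\varepsilon=2^{\kappa+\beta}\varepsilon$, $z_0=(x',0)$ and $p_0=p_*$. We construct points $z_k\in z_0+\mathbb Re_n$ and parameters $p_k$ such that
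$$|u(y,s)-h_{p_k}(y-z_k)|\le\bar\varepsilon r_k^{\kappa+\beta}\quad\text{for }(y,s)\in Q_{r_k}^-(z_k,t).$$
For $k=0$ this is the hypothesis. Given $z_k$ and $p_k$, apply Lemma 6 to $u_{r_k,(z_k,t)}$, with $\xi=e_n$ and with $\bar\varepsilon r_k^\beta$ in place of $\varepsilon$. It yields $p_{k+1}$ and $z_{k+1}=z_k+r_k\tau e_n$, with
$$|p_{k+1}-p_k|\le C_1\bar\varepsilon r_k^\beta,\qquad|z_{k+1}-z_k|\le C_1\bar\varepsilon r_k^{1+\beta}.$$
Summing gives $|p_k-p_*|\le C\varepsilon$. So the condition $e_n\cdot\nu_k\ge\frac12$ holds at every step.

The sequences converge to limits $p=(\nu,\omega)$ and $z=:(x',g(x',t))$, and
$$|p-p_k|\le C\varepsilon r_k^\beta,\qquad|z-z_k|\le C\varepsilon r_k^{1+\beta}\le r_k/2 .$$
In particular $|g|+|\nu-e_n|\le C\varepsilon$.

Given $0<r\le\frac14$, choose $k$ with $r_{k+1}<2r\le r_k$. Then $Q_r^-(z,t)\subset Q_{r_k}^-(z_k,t)$, and on this set $|h_p(y-z)-h_{p_k}(y-z_k)|\le C\varepsilon r_k^{\kappa+\beta}$. Hence
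$$|u(y,s)-h_p(y-z)|\le C\varepsilon r^{\kappa+\beta}\quad\text{in }Q_r^-(z,t),\qquad0<r\le\tfrac14 . \tag{10}$$

**Step 2: $u\ne0$ above this point, and $u=0$ at and below it.** By (10), $u(z,t)=0$. Let $0<\tau\le\frac18$. Since $e_n\cdot\nu\ge\frac12$, (10) gives
$$|u(z+\tau e_n,t)|\ge\alpha(\tau/2)^\kappa-C\varepsilon\tau^\kappa>0 .$$
On the cylinder $Q^-_{\tau/2}(z-\tau e_n,t)\subset Q^-_{2\tau}(z,t)$ we have $h_p(y-z)=0$. So there $|u|\le C\varepsilon\tau^\kappa\le c_0(\tau/2)^\kappa$, and Lemma 4(b) gives $u(z-\tau e_n,t)=0$. Thus $\{|u|>0\}=\{x_n>g\}$ in $Q_{1/32}$.

**Step 3: regularity of $g$.** Let $Z=(z,t)$ and $\tilde Z=(\tilde z,\tilde t)$ be distinct points of the graph with $\tilde t\le t$. Let $\nu,\tilde\nu$ be their normals from Step 1. Then $r=|Z-\tilde Z|\le\frac18$ and $Q_r^-(\tilde Z)\subset Q_{2r}^-(Z)$. Put
$$P(y)=(y-z)\cdot\nu,\qquad\tilde P(y)=(y-\tilde z)\cdot\tilde\nu .$$
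Applying (10) at both points gives $|P_+^\kappa-\tilde P_+^\kappa|\le C\varepsilon r^{\kappa+\beta}$ in $B_r(\tilde z)$.

On the ball $B_{r/4}(\tilde z+r\tilde\nu/2)$ we have $\tilde P\ge r/4$. For small $\varepsilon_0$ this forces $P>0$ on that ball, and so
$$|P-\tilde P|\le\tilde P^{1-\kappa}\,|P^\kappa-\tilde P^\kappa|\le C\varepsilon r^{1+\beta}$$
there. Since $P-\tilde P$ is affine, this controls its gradient and its values at $z$ and $\tilde z$:
$$|\nu-\tilde\nu|\le C\varepsilon r^\beta,\qquad|(\tilde z-z)\cdot\nu|+|(\tilde z-z)\cdot\tilde\nu|\le C\varepsilon r^{1+\beta}. \tag{11}$$
As $|\nu-e_n|\le C\varepsilon$, we get $|\tilde z_n-z_n|\le C\varepsilon r\le r/2$. Hence $r\le2d$, where $d=(|z'-\tilde z'|^2+|t-\tilde t|)^{1/2}$.

Divide the two terms in the second estimate of (11) by $\nu\cdot e_n$ and $\tilde\nu\cdot e_n$ respectively. This gives the first line of (2), with either point as base point, and shows that $\nabla'g=-\nu'/(\nu\cdot e_n)$. In particular $|\nabla'g|\le C\varepsilon$. The first estimate of (11) then gives the second line of (2). ∎

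### Proof of Theorem 2

After a translation, a rescaling and orthogonal changes of coordinates, we may assume that $X_0=0$, that $u$ is bounded in $Q_1$, and that $u_j=u_{r_j,0}\to h$ locally uniformly in $\{t\le0\}$. We first extend this convergence to positive times.

By Lemma 4(a), for large $j$ the function $V_j=|u_j-h|$ is subcaloric in the cylinder $B_{1/(4r_j)}\times(-1,1)$. On the parabolic boundary of this cylinder,
$$V_j\le C(1+|x|)^\kappa,$$
with $C$ independent of $j$. On the bottom this follows from Theorem 1. On the side it holds because $|u_j|\le r_j^{-\kappa}\sup|u|$ and $|x|=1/(4r_j)$.

The function $\Psi=e^t\sum_{i=1}^n\cosh x_i$ is positive and caloric, and grows exponentially in $|x|$. Since $V_j(\cdot,-1)\to0$ locally uniformly, the supremum $\theta_j$ of $V_j/\Psi$ over the parabolic boundary tends to $0$. The maximum principle gives $V_j\le\theta_j\Psi$. Hence $u_j\to h$ uniformly in $Q_1$.

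Now apply Theorem 3 to $u_j$ for one large $j$, and scale back. By (2), $g$ is $C^{1,\beta}$ in $x'$ and, taking $y'=x'$, it is $C^{0,(1+\beta)/2}$ in $t$. Since $g$ is continuous, $\Gamma$ coincides with its graph near $X_0$.

Finally, at each point $Z$ of this graph, (10) shows that (1) holds and that $u_{r,Z}\to h_p$ in $\{t\le0\}$ as $r\to0$. The comparison with $\Psi$, on any bounded time interval, extends this convergence to $t>0$. So $Z$ is regular and its blow-up is unique. ∎
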